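\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\surf}{surf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Regions}{Regions}
\DeclareMathOperator{\Shells}{Shells}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title[]{Shells and Regions in Hitomezashi Patterns of Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

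\begin{abstract}
Defant and Kravitz proved that a loop in a planar hitomezashi pattern has length $4$ modulo $8$ and area $1$ modulo $4$, and they proposed a higher-dimensional version of these patterns. We extend their congruences to all dimensions and find the optimal moduli. For instance, a closed hitomezashi surface of genus $g$ in $\mathbb R^3$ has area congruent to $6-6g$ modulo $24$. The congruences follow from an exact equidistribution property of the corners of a hitomezashi hypersurface. In the plane, we use this property to determine all pairs that occur as the length and area of a loop, and to show that every finite component of a triangular hitomezashi pattern has a multiple of $16$ vertices. We also find the density of regions in a random pattern for every dimension and every bias; in the plane, it is an elementary function of the bias.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

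In the Japanese embroidery technique called \emph{hitomezashi}, a thread runs alternately over and under the cloth along each line of a square grid. The only freedom is one binary choice per line, yet the visible stitches join up into loops of remarkably varied shapes. Pete \cite{Pete}, who studied these patterns under the name \emph{corner percolation}, showed that the loops correspond to pairs of Dyck paths of equal height. Defant and Kravitz then discovered that the loops obey two congruences.

\begin{theorem}[Defant--Kravitz \cite{DK}]\label{thm:DK}
If $L$ is a hitomezashi loop, then $\length(L)\equiv 4\pmod 8$ and $\area(L)\equiv 1\pmod 4$.
\end{theorem}

Ren and Zhang gave a shorter proof of the first congruence \cite{RZ1} and found analogues on the torus \cite{RZ2}, and Xie \cite{Xie} extended Pete's correspondence to the cylinder. Defant, Kravitz, and Tenner \cite{DKT} bounded the length and area of a loop in terms of its width and height. All of this work is two-dimensional, and both proofs of the length congruence are inductions that rely on the topology of curves in the plane. We will derive Theorem~\ref{thm:DK} from an exact identity that holds in every dimension.

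We use the checkerboard model that was proposed, for $\mathbb R^3$, in \cite[Section~7.4]{DK}. Fix $d\geq 2$, write $[d]=\{1,\ldots,d\}$, and let $e_1,\ldots,e_d$ be the standard basis of $\mathbb R^d$. A \dfn{cell} is a cube $z+[0,1]^d$ with $z\in\Z^d$, which we identify with $z$. The faces of cells of dimensions $d-1$ and $d-2$ are \dfn{facets} and \dfn{ridges}. Give each grid hyperplane $x_r=i$ a label $\epsilon_{r,i}\in\{0,1\}$, and call the facet between the cells $z-e_r$ and $z$ a \dfn{stitch} if
\[\sum_{s\neq r}z_s\equiv\epsilon_{r,z_r}\pmod 2.\]
Thus, the stitches in each grid hyperplane form a checkerboard. The set of all stitches is a \dfn{$d$-dimensional hitomezashi pattern}.

Every ridge lies in exactly two stitches, and these are perpendicular. Gluing stitches along their common ridges partitions the pattern into \dfn{sheets}. (Different sheets can still touch in faces of dimension at most $d-3$.) A finite sheet is a \dfn{shell}. For $d=2$, shells are exactly hitomezashi loops. We will see that a shell $S$ is a closed hypersurface that bounds a finite union of cells $\overline S$. Let $\surf(S)$ be the number of stitches in $S$, let $\vol(S)$ be the number of cells in $\overline S$, and let $\chi(\overline S)$ be the Euler characteristic of $\overline S$. Finally, let $\mu(n)$ denote the largest power of $2$ that divides $2n$.

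\begin{theorem}\label{thm:main}
Every shell $S$ in a $d$-dimensional hitomezashi pattern satisfies
\[\surf(S)\equiv 2d\,\chi(\overline S)\pmod{2d\,\mu(d-1)}\qquad\text{and}\qquad \vol(S)\equiv\chi(\overline S)\pmod{\mu(d)}.\]
\end{theorem}

When $d=2$, the set $\overline S$ is a disk, and we recover Theorem~\ref{thm:DK}. When $d=3$, a shell of genus $g$ has $\chi(\overline S)=1-g$, so its surface area is $6-6g$ modulo $24$ and its volume is $1-g$ modulo $2$. In fact, we can constrain the number $f_k(\overline S)$ of $k$-dimensional grid faces in $\overline S$ for all $k$ at once.

\begin{theorem}\label{thm:faces}
For every shell $S$ in dimension $d$, there are integers $N_0\geq N_1\geq\cdots\geq N_d\geq 0$ such that
\[\sum_{k=0}^d f_k(\overline S)x^k=\sum_{i=0}^d N_i\binom di x^i(x+2)^{d-i}.\]
\end{theorem}

The next theorem says that no stronger congruences hold in any dimension, even if the Euler characteristic is fixed. Call an integer $\chi$ \dfn{admissible} if $d=2$ and $\chi=1$, if $d=3$ and $\chi\leq 1$, or if $d\geq 4$. By the remarks above, $\chi(\overline S)$ is always admissible.

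\begin{theorem}\label{thm:sharp}
Fix $d\geq 2$ and an admissible $\chi$, and consider the shells with $\chi(\overline S)=\chi$. Every sufficiently large surface area allowed by Theorem~\ref{thm:main} occurs, and so does every sufficiently large allowed volume. Moreover, for every $M\geq 1$, the vector $(N_1,\ldots,N_d)$ takes all values in $(\Z/M\Z)^d$.
\end{theorem}

\begin{example}
The cells at $\ell^1$-distance at most $1$ from $\{0,2\}\times\{0,2\}\times\{0\}$ form a solid torus bounded by a shell. Here $\chi=0$ and $(N_0,N_1,N_2,N_3)=(12,4,0,0)$. The surface area is $96\equiv 0\pmod{24}$, and the volume is $24\equiv 0\pmod 2$.
\end{example}

In the plane, we can replace Theorem~\ref{thm:DK} with a necessary and sufficient condition on the length and area together.

\begin{theorem}\label{thm:pairs}
The pairs $(\length(L),\area(L))$ that arise from hitomezashi loops are exactly the pairs $(8a+4,4b+1)$ in which $a$ and $b$ are integers with $0\leq a\leq b\leq\binom{a+1}{2}$.
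\end{theorem}

After preparations in Sections~\ref{sec:basic} and~\ref{sec:pete}, we establish our main tool, an equidistribution property of corners, in Section~\ref{sec:rows}. We prove Theorems~\ref{thm:main}--\ref{thm:sharp} and~\ref{thm:pairs} in Section~\ref{sec:volumes}.

The same tool applies on the triangular lattice. A \dfn{triangular hitomezashi pattern} (see \cite{DK,DKT}) is a set of unit edges of this lattice, again called stitches, such that every lattice point lies on exactly one stitch in each of the three directions. We prove the following theorem in Section~\ref{sec:triangular}. To the best of our recollection, the divisibility by $16$ was conjectured by Defant, Kravitz, and Tenner \cite{DKT}; we claim only the proof.

\begin{theorem}\label{thm:triangular}
The number of vertices in any finite connected component of a triangular hitomezashi pattern is divisible by $16$. There is a component with exactly $16$ vertices.
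\end{theorem}

We turn last to random patterns. Fix $0<p<1$, put $q=1-p$, and let the labels be independent, each equal to $0$ with probability $p$. Let $\Regions(\Lambda)$ be the number of pieces into which the stitches cut the lattice box $\Lambda=[0,n_1]\times\cdots\times[0,n_d]$. For $d=2$ and $p=1/2$, Defant and Kravitz \cite{DK} showed that $\E[\Regions(\Lambda)]=\left(\frac{\pi^2-9}{12}+o(1)\right)n_1n_2$. We treat all $d$ and $p$, with an error term and a tail bound. (A different way of biasing the planar model is studied in \cite{MMS}.) Define
\[\rho_k(p)=\left(\frac{\lceil k/2\rceil}{p}+\frac{\lfloor k/2\rfloor}{1-p}\right)^{-1},\qquad \alpha_k=\rho_k(p)-\rho_{k+1}(p),\qquad\beta_k=\rho_k(q)-\rho_{k+1}(q),\]
and
\[\mathbf c_d(p)=2^{-d}\sum_{k\geq 1}\left((\alpha_k+\beta_k)^d+\mathbf 1_{d\text{ odd}}\,(\alpha_k-\beta_k)^d\right).\]

\begin{theorem}\label{thm:random}
Let $V=n_1\cdots n_d$ and $\delta=1/n_1+\cdots+1/n_d$. Then
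\[\E[\Regions(\Lambda)]=\mathbf c_d(p)V+O_d(\delta V),\]
and for $\lambda>0$, the probability that $\Regions(\Lambda)$ differs from its mean by at least $\lambda\sqrt\delta\,V$ is at most $2\exp(-2\lambda^2)$. In the plane,
\[\mathbf c_2(p)=\pi^2p^2q^2\left(\frac13+\frac{1}{2\sin^2(\pi p)}\right)+\pi pq(1-3pq)\frac{\cot(\pi p)}{q-p}+2pq-\frac54,\]
where $\cot(\pi p)/(q-p)$ means $\pi/2$ when $p=1/2$.
\end{theorem}

In particular, $\mathbf c_d(1/2)=\sum_{k\geq1}(2k(k+1))^{-d}$, which is $\frac{\pi^2-9}{12}$ for $d=2$ and $\frac{10-\pi^2}{8}$ for $d=3$. Section~\ref{sec:counting} contains the proof of Theorem~\ref{thm:random}, and Section~\ref{sec:open} lists some questions that we leave open.

\section{Basic properties and further terminology}\label{sec:basic}

We begin by extending Pete's height function \cite{Pete} to $d$ dimensions. A \dfn{walk} is a function $X\colon\Z\to\Z$ with $|X(i)-X(i-1)|=1$ for all $i$. A \dfn{height function} for a pattern is a function on cells of the form
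\[F(z)=X_1(z_1)+\cdots+X_d(z_d),\]
where the $X_r$ are walks, such that a facet is a stitch if and only if the smaller of the heights of its two cells is even. Every pattern has one, given by
\begin{equation}\label{eq:walks}
X_r(0)=0,\qquad X_r(i)-X_r(i-1)=(-1)^{i+1+\epsilon_{r,i}}.
\end{equation}
Indeed, $X_r(i)\equiv i\pmod 2$, so $\min\{X_r(i-1),X_r(i)\}\equiv\epsilon_{r,i}\pmod 2$. Conversely, any sum of $d$ walks is a height function for some pattern. If $F$ is a height function for a pattern, then so is $1-F$.

A stitch separates a \dfn{lower cell} of some even height $t$ from an \dfn{upper cell} of height $t+1$; we call $t$ its \dfn{level}. Two cells are \dfn{adjacent} if they share a facet, and connectivity of sets of cells always refers to this relation. A \dfn{region} is a maximal set of cells that can be reached from one another by steps between adjacent cells that do not cross stitches. The heights in a region lie in $\{t+1,t+2\}$ for some even $t$, so no stitch separates two cells of the same region.

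The four cells around a ridge have heights $y,y+1,y+2,y+1$ in cyclic order, for some $y$. The two stitches through the ridge are both facets of the lowest cell if $y$ is even, and both facets of the highest cell if $y$ is odd. It follows that all stitches of a sheet have the same level, that their upper cells lie in a single region, and that their lower cells lie in a single region.

The \dfn{type} of a lattice point $v$ is the vector $\sigma(v)\in\{\pm1\}^d$ with $\sigma_r(v)=X_r(v_r)-X_r(v_r-1)$. For $J\subseteq[d]$, let $Q_J(v)$ be the cell that extends from $v$ in the direction $-\sigma_r(v)e_r$ for each $r\in J$ and in the direction $\sigma_r(v)e_r$ for each $r\notin J$. These are the $2^d$ cells containing $v$, and
\begin{equation}\label{eq:local}
F(Q_J(v))=F(Q_\varnothing(v))-|J|.
\end{equation}

\begin{lemma}[Local structure]\label{lem:local}
Let $v$ be a lattice point on a shell $S$. There is some $j\in\{0,\ldots,d-1\}$ such that the stitches of $S$ containing $v$ are exactly the facets between $Q_J(v)$ and $Q_{J\cup\{r\}}(v)$ with $|J|=j$ and $r\notin J$. Moreover, $S$ is a closed connected topological $(d-1)$-manifold.
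\end{lemma}

\begin{proof}
Let $t$ be the level of $S$, and put $j=F(Q_\varnothing(v))-t-1$. By \eqref{eq:local}, the listed facets are exactly the stitches of level $t$ containing $v$. At least one of them is in $S$, so $0\leq j\leq d-1$. These stitches correspond to the edges of the inclusion graph on the subsets of $[d]$ of sizes $j$ and $j+1$. This graph is connected, and edges with a common endpoint correspond to stitches with a common ridge. Hence, all of these stitches are in $S$.

Translate and reflect so that $v=0$ and $\sigma(v)=(1,\ldots,1)$. Inside $(-1,1)^d$, the shell coincides with the set of points whose $(j+1)$-st smallest coordinate is $0$. This set is the graph of a continuous function over the hyperplane perpendicular to $(1,\ldots,1)$. So $S$ is a manifold, and it is compact and connected by definition.
\end{proof}

By the Jordan--Brouwer theorem, $S$ bounds a finite union of cells $\overline S$. The stitches of $S$ are exactly the facets with one cell in $\overline S$ and one cell outside it. Two stitches with a common ridge share their upper cell or their lower cell. Therefore, either $\overline S$ contains the upper cells of all the stitches of $S$, or it contains all the lower cells. We call $S$ a \dfn{hill} in the first case and a \dfn{valley} in the second. Replacing $F$ with $1-F$ exchanges hills and valleys, so we may assume that any single shell under consideration is a hill.

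The \dfn{bounding box} of a bounded set is the smallest closed axis-parallel box containing it. For each finite nonempty set $C$ of cells, fix a cell $z\in C$ with $z_1$ maximal, and call the facet between $z$ and $z+e_1$ the \dfn{cap} of $C$.

\begin{lemma}\label{lem:cap}
Let $C$ be a finite connected set of cells, and let $S$ be a sheet each of whose stitches is a facet of exactly one cell of $C$. Then $S$ is a shell, and $C\subseteq\overline S$ if and only if $S$ contains the cap of $C$. In that case, $C$ and $S$ have the same bounding box.
\end{lemma}

\begin{proof}
The sheet $S$ lies in the bounding box of $C$, so it is finite, and $\overline S$ also lies in this box. In particular, the cell just beyond the cap is not in $\overline S$. No stitch of $S$ separates two cells of $C$, so either all cells of $C$ are in $\overline S$ or none are. The first case occurs exactly when the cap is in $S$.
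\end{proof}

\begin{corollary}\label{cor:regions}
Send each shell to the region containing the cells just inside its stitches. This map is a bijection from shells to finite regions, and it preserves bounding boxes.
\end{corollary}

\begin{proof}
The region assigned to $S$ is contained in $\overline S$, so it is finite. If $C$ is a finite region, then its cap is a stitch, and Lemma~\ref{lem:cap} applies to every sheet bordering $C$. Exactly one of these sheets contains the cap.
\end{proof}

\section{Pete's interpretation in higher dimensions}\label{sec:pete}

An \dfn{up-excursion} of a walk $X$ is an interval $[a,b]$ with $b\geq a+2$ such that $X(a)=X(b)<X(i)$ for all $a<i<b$. Its \dfn{height} is $\max_{a\leq i\leq b}X(i)-X(a)$. A \dfn{down-excursion} of $X$ is an up-excursion of $-X$. The case $d=2$ of the next proposition is due to Pete \cite[Proposition~1.4]{Pete}, and our proof adapts his.

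\begin{proposition}\label{prop:excursions}
Hills are in bijection with tuples $([a_r,b_r])_{r\in[d]}$ such that the intervals $[a_r,b_r]$ are up-excursions of the respective walks $X_r$, all of the same height $k$, and
\begin{equation}\label{eq:level}
X_1(a_1)+\cdots+X_d(a_d)+(d-1)k
\end{equation}
is even. Valleys correspond in the same way to tuples of down-excursions for which \eqref{eq:level} is odd. In both cases, the shell has bounding box $\prod_r[a_r+1,b_r]$.
\end{proposition}

\begin{proof}
The statement for valleys follows by applying the statement for hills to $1-F$. Fix an even integer $t$, and call the connected components of $\{z:F(z)>t\}$ \emph{clusters}. The upper cells of a sheet $S$ of level $t$ lie in a single cluster. If $S$ is a hill, this cluster is contained in $\overline S$ and hence is finite. Conversely, the cap of a finite cluster is a stitch of level $t$. So Lemma~\ref{lem:cap} gives a bijection, preserving bounding boxes, between hills of level $t$ and finite clusters.

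Take a tuple of up-excursions of height $k$ for which \eqref{eq:level} equals $t$. Let $\Pi$ be the set of cells $z$ with $a_r<z_r<b_r$ for all $r$. The maximum height in $\Pi$ is $t+k$; call the cells of $\Pi$ attaining it \emph{summits}. The cells of $\Pi$ that differ from a summit in at most one coordinate have height greater than $t$, and they form a connected set. Hence, they lie in one cluster $C$. Every cell outside $\Pi$ that is adjacent to $\Pi$ has height at most $t$. So $C\subseteq\Pi$, and $C$ has the stated bounding box, which in turn determines the tuple.

It remains to show that every finite cluster $C$ arises in this way. Let $z$ maximize $F$ on $C$, and put $k=F(z)-t$. Let $I_r$ be the maximal interval of integers containing $z_r$ on which $X_r>X_r(z_r)-k$. Changing the $r$-th coordinate of $z$ to any element of $I_r$ gives a cell of $C$. Thus, $I_r$ is finite, and $X_r\leq X_r(z_r)$ on $I_r$. Extending each $I_r$ by one step in both directions produces a tuple of up-excursions of height $k$ for which \eqref{eq:level} equals $t$ and $z$ is a summit.
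\end{proof}

This supplies the connection with tuples of Dyck paths that was requested in \cite[Section~7.4]{DK}.

\begin{corollary}
Shells in dimension $d$, up to translation, are in bijection with $d$-tuples of Dyck paths of the same height.
\end{corollary}

\begin{proof}
View the shell $S$ as a hill, and delete the first and last steps of each of its excursions. Every tuple of Dyck paths of equal height arises, since we can add a constant to $X_1$ to make \eqref{eq:level} even. The tuple determines $F-t$ on the cells meeting the bounding box, where $t$ is the level, so it determines $S$ up to translation. Conversely, every grid hyperplane meeting the bounding box contains a lattice point of $S$ and hence, by Lemma~\ref{lem:local}, a stitch of $S$. The side of this stitch on which $\overline S$ lies determines the corresponding step.
\end{proof}

\section{Rows, ranks, and types}\label{sec:rows}

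Throughout this section, $S$ is a hill of level $t$. For each lattice point $v\in\overline S$, there is a unique $j\in\{0,\ldots,d\}$ such that
\begin{equation}\label{eq:rank}
Q_J(v)\subseteq\overline S\quad\text{if and only if}\quad |J|\leq j.
\end{equation}
Indeed, for $v\in S$ this is the number $j$ from Lemma~\ref{lem:local}, and for $v\notin S$ it is $d$. We call $j$ the \dfn{rank} of $v$. In the plane, the points of ranks $0$, $1$, and $2$ are the convex corners, the concave corners, and the interior lattice points.

\begin{lemma}[Balancing]\label{lem:balance}
Let $\ell$ be a grid line parallel to $e_r$, and let $0\leq j\leq d$. Among the lattice points of rank $j$ on $\ell$, as many have $\sigma_r=1$ as have $\sigma_r=-1$.
\end{lemma}

\begin{proof}
For $s\neq r$, the sign $\sigma_s$ is constant on $\ell$. So for each fixed $J\subseteq[d]\setminus\{r\}$, the cells $Q_J(v)$ and $Q_{J\cup\{r\}}(v)$ with $v\in\ell\cap\Z^d$ make up a single infinite row of cells. Travel along this row in the direction $e_r$. At the point $v$, we pass from $Q_{J\cup\{r\}}(v)$ to $Q_J(v)$ if $\sigma_r(v)=1$, and we pass the other way if $\sigma_r(v)=-1$.

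Suppose first that $j<d$, and choose $J$ of size $j$. By \eqref{eq:rank}, we enter $\overline S$ exactly at the points of rank $j$ with $\sigma_r=1$, and we leave $\overline S$ exactly at the points of rank $j$ with $\sigma_r=-1$. Since $\overline S$ is bounded, we enter and leave equally often.

Now suppose that $j=d$, and take $J=[d]\setminus\{r\}$. The points of rank $d$ are those at which we pass between two cells of $\overline S$. Each maximal run of cells of $\overline S$ in the row begins and ends with an upper cell of a stitch of $S$, so it begins and ends at height $t+1$. The height changes by $\sigma_r(v)$ when we pass $v$, so the signs within each run sum to $0$.
\end{proof}

\begin{proposition}[Equidistribution]\label{prop:equi}
For each $j$, the lattice points of rank $j$ in $\overline S$ are divided equally among the $2^d$ types.
\end{proposition}

\begin{proof}
Fix a type $\sigma$ and an index $r$. Sum Lemma~\ref{lem:balance} over the grid lines parallel to $e_r$ whose $d-1$ constant signs agree with $\sigma$. We find that the number of points of rank $j$ and type $\sigma$ is unchanged when we negate $\sigma_r$. Any two types differ by a sequence of such negations.
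\end{proof}

\begin{remark}
This already proves the length congruence in Theorem~\ref{thm:DK}. A loop has $4a$ concave corners for some integer $a$, so it has $4a+4$ convex corners. It turns at each of its lattice points, so its length is $8a+4$.
\end{remark}

\section{Surface areas and volumes}\label{sec:volumes}

For a hill $S$, let $N_i$ be the number of lattice points in $\overline S$ that have type $(1,\ldots,1)$ and rank at least $i$. By Proposition~\ref{prop:equi}, exactly $2^dN_i$ lattice points have rank at least $i$. We now count faces one vertex at a time, as is customary for the short cubical $h$-vector of Adin \cite{Adin}.

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Assume that $S$ is a hill, and let $v\in\overline S$ have rank $j$. A grid face containing $v$ is specified by two disjoint sets $J,J'\subseteq[d]$: it extends from $v$ in the directions $-\sigma_r(v)e_r$ for $r\in J$ and $\sigma_r(v)e_r$ for $r\in J'$. This face lies in $Q_K(v)$ if and only if $J\subseteq K\subseteq[d]\setminus J'$. So it lies in $\overline S$ if and only if $|J|\leq j$. A $k$-dimensional face has $2^k$ vertices, and therefore
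\[\sum_k f_k(\overline S)x^k=\sum_{v\in\overline S\cap\Z^d}\ \sum_{i=0}^{\operatorname{rank}(v)}\binom di\left(\frac x2\right)^i\left(1+\frac x2\right)^{d-i}=\sum_{i=0}^dN_i\binom di x^i(x+2)^{d-i}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:gcd}
For $n\geq1$, the greatest common divisor of the numbers $2\binom ni$ with $i$ odd is $\mu(n)$.
\end{lemma}

\begin{proof}
These numbers include $2n$ and sum to $2^n$, so their greatest common divisor divides $\mu(n)$. The identity $i\cdot 2\binom ni=2n\binom{n-1}{i-1}$ shows that $\mu(n)$ divides each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $S$ is a hill. In Theorem~\ref{thm:faces}, the coefficient of $x^d$ gives $\vol(S)=\sum_i\binom diN_i$. The value at $x=-1$, together with Pascal's rule, gives
\begin{equation}\label{eq:chi}
\chi(\overline S)=\sum_{i=0}^d(-1)^i\binom diN_i=\sum_{j=0}^{d-1}(-1)^j\binom{d-1}j(N_j-N_{j+1}).
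\end{equation}
For $j<d$, there are $2^d(N_j-N_{j+1})$ points of rank $j$. By Lemma~\ref{lem:local}, each lies on $(d-j)\binom dj=d\binom{d-1}j$ stitches of $S$. Every stitch has $2^{d-1}$ vertices, so
\[\surf(S)=2d\sum_{j=0}^{d-1}\binom{d-1}j(N_j-N_{j+1}).\]
Subtracting \eqref{eq:chi}, we obtain
\begin{equation}\label{eq:exact}
\vol(S)-\chi(\overline S)=\sum_{i\text{ odd}}2\binom diN_i,\qquad \frac{\surf(S)}{2d}-\chi(\overline S)=\sum_{\substack{j\text{ odd}\\ j<d}}2\binom{d-1}j(N_j-N_{j+1}).
\end{equation}
The theorem now follows from Lemma~\ref{lem:gcd}.
\end{proof}

To prove that these results are sharp, we need a large supply of shells.

\begin{lemma}\label{lem:construction}
Let $0\leq\kappa\leq d-2$, and define $\gamma_k$ by $\sum_{k}\gamma_kx^k=(2-x)^\kappa/(1-x)^d$, with $\gamma_k=0$ for $k<0$. Let $h\geq1$, let $m_0=1$, and let $m_1,\ldots,m_h$ be positive integers. Then there is a hill $S$ with
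\[N_i=\sum_{k=0}^hm_k\gamma_{k-i}\quad(0\leq i\leq d)\qquad\text{and}\qquad\chi(\overline S)=\sum_{k=0}^hm_k\,[x^k](2-x)^\kappa.\]
\end{lemma}

\begin{proof}
Choose a Dyck path $P\colon\{0,\ldots,2n\}\to\Z_{\geq0}$ of height $h$ with exactly $m_k$ up steps ending at height $k$ for $1\leq k\leq h$. (Start with a single peak of height $h$ and insert up-down pairs.) Extend $P$ to a walk by setting $P(i)=-\dist(i,[0,2n])$ outside $[0,2n]$. Let $X_1=P+1$, let $X_r(i)=-\dist(i,\{0,2\})$ for $2\leq r\leq\kappa+1$, and let $X_r(i)=-|i|$ for $\kappa+2\leq r\leq d$.

The set $C=\{z:F(z)>0\}$ is finite. It is also connected: from any of its cells, we can climb until $X_2=\cdots=X_d=0$, and then move the first coordinate to a fixed maximum of $P$. The $2^\kappa$ cells that we can reach in this way are connected within $C$ because $h\geq 1$. By Lemma~\ref{lem:cap}, there is a hill $S$ of level $0$ with $C\subseteq\overline S$. From any cell outside $C$, we can descend forever in one of the directions $\pm e_d$, so such a cell is not in $\overline S$. Thus, $\overline S=C$.

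By \eqref{eq:local}, a point $v$ of type $(1,\ldots,1)$ lies in $\overline S$ and has rank at least $i$ exactly when
\[-X_2(v_2)-\cdots-X_d(v_d)\leq P(v_1)-i.\]
The left side is nonnegative, and $P$ has $m_k$ up steps ending at height $k$ for $0\leq k\leq h$. For $r\geq2$, the sum of $x^{-X_r(v_r)}$ over the endpoints $v_r$ of up steps of $X_r$ is $1+\frac1{1-x}=\frac{2-x}{1-x}$ if $r\leq\kappa+1$ and is $\frac1{1-x}$ otherwise. Multiplying these series and taking partial sums gives the formula for $N_i$. The formula for $\chi(\overline S)$ follows from \eqref{eq:chi}, since $\sum_i(-1)^i\binom di\gamma_{k-i}=[x^k](2-x)^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Apply Lemma~\ref{lem:construction} with $\kappa=\min\{d-2,2\}$ and $h\geq3$. The Euler characteristic is $1$ if $d=2$, is $2-m_1$ if $d=3$, and is $4-4m_1+m_2$ if $d\geq4$. Fix $m_1$ and $m_2$ so that it equals $\chi$. For $3\leq k\leq h$, increasing $m_k$ by $1$ adds the vector $w_k=(\gamma_{k-1},\ldots,\gamma_{k-d})$ to $(N_1,\ldots,N_d)$.

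We claim that $w_3,w_4,\ldots$ generate the group $\Z^d$. If not, then there are a prime $\varpi$ and a nonzero vector $(\lambda_1,\ldots,\lambda_d)\in\mathbb F_\varpi^d$ with $\sum_i\lambda_i\gamma_{k-i}=0$ for all $k\geq3$. This says that
\[(\lambda_1+\lambda_2x+\cdots+\lambda_dx^{d-1})\frac{x(2-x)^\kappa}{(1-x)^d}\]
is a polynomial over $\mathbb F_\varpi$. Since $x(2-x)^\kappa$ does not vanish at $x=1$, we conclude that $(1-x)^d$ divides a nonzero polynomial of degree less than $d$, which is absurd.

Fix $h$ so that $w_3,\ldots,w_h$ generate $\Z^d$. As $m_3,\ldots,m_h$ range over the positive integers, $(N_1,\ldots,N_d)$ takes all values modulo $M$. By Lemma~\ref{lem:gcd}, the right sides of \eqref{eq:exact} are linear forms that map $\Z^d$ onto $\mu(d)\Z$ and $\mu(d-1)\Z$, respectively. They are nonnegative on each $w_k$ because the sequence $(\gamma_k)$ is nonnegative and nondecreasing. It remains to recall that the nonnegative integer combinations of finitely many nonnegative integers, not all zero, include all sufficiently large multiples of their greatest common divisor.
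\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
For a loop $L$, equation \eqref{eq:exact} gives $\length(L)=8a+4$ and $\area(L)=4b+1$, where $a=N_1-N_2$ and $b=N_1$. In particular, $0\leq a\leq b$.

Join the midpoints of consecutive stitches of $L$ to form a new simple polygon. This removes a triangle of area $1/8$ at each convex corner and adds one at each concave corner, so the new polygon has area $4b+1/2$. Each of its sides is parallel to one of the two diagonal directions. If $u$ and $u'$ are the total lengths in these directions, then $u+u'=(8a+4)/\sqrt2$, and the polygon fits in a rectangle with sides $u/2$ and $u'/2$. Hence,
\[4b+\frac12\leq\frac{uu'}4\leq\frac{(u+u')^2}{16}=\frac{(2a+1)^2}{2},\]
which says that $b\leq\binom{a+1}2$.

Conversely, the unit square has $a=b=0$. For $a\geq1$, take a multiset of $a$ positive integers whose underlying set is $[h]$ for some $h$. Apply Lemma~\ref{lem:construction} with $\kappa=0$ and with $m_k$ equal to the multiplicity of $k$. Since $\gamma_k=k+1$ for $k\geq-1$, we get a loop for which $N_1-N_2=a$ and $N_1$ is the sum of the multiset. Start with $a$ copies of $1$, and repeatedly add $1$ to one copy of a repeated element. Each step preserves the condition on the underlying set and raises the sum by $1$. The process stops only at $\{1,\ldots,a\}$, so every $b$ from $a$ to $\binom{a+1}2$ occurs.
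\end{proof}

\section{The triangular grid}\label{sec:triangular}

Let $u_1,u_2,u_3$ be the unit vectors at angles $0$, $2\pi/3$, $4\pi/3$, and let $T$ be the lattice that they generate. In a triangular pattern, the stitch of \dfn{direction} $r$ at a point $v$ joins $v$ to $v+s_r(v)u_r$ for some sign $s_r(v)$. Call $v$ a \dfn{tripod} if $s_1(v)=s_2(v)=s_3(v)$. By inspection, the directions of the stitches appear counterclockwise around $v$ in the cyclic order $(1,2,3)$ if $v$ is a tripod, and in the opposite cyclic order otherwise. Let $W$ be the vertex set of a finite component.

\begin{lemma}\label{lem:quarter}
Exactly one quarter of the points of $W$ are tripods.
\end{lemma}

\begin{proof}
Fix $r\neq r'$. The linear map with $u_r\mapsto e_1$ and $u_{r'}\mapsto e_2$ sends the stitches of directions $r$ and $r'$ to an ordinary planar pattern, and it sends $W$ to the vertex set of a disjoint union of loops. View one of these loops as a hill. At a point of type $\sigma$, its stitches extend in the directions $\sigma_1e_1$ and $\sigma_2e_2$ if the rank is $0$, and in the two opposite directions if the rank is $1$. In both cases, $s_rs_{r'}=\sigma_1\sigma_2$. Proposition~\ref{prop:equi} therefore gives $\sum_{v\in W}s_r(v)s_{r'}(v)=0$. The lemma follows because the indicator function of the tripods is $(1+s_1s_2+s_1s_3+s_2s_3)/4$.
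\end{proof}

The second factor of $4$ comes from planarity. Recording the cyclic order of the colors at each vertex of a $3$-edge-colored plane graph is a classical idea that goes back to Heawood.

\begin{lemma}\label{lem:cosets}
The tripods in $W$ are divided equally among the four cosets of $2T$.
\end{lemma}

\begin{proof}
Fix any coset $A$ of $2T$. Let $W_0=W\cap A$, and let $W_r=W\cap(A+u_r)$ for $r=1,2,3$. The stitches of direction $r$ match $W_0$ with $W_r$, and they match the other two classes with each other. So the stitches within $W_1\cup W_2\cup W_3$ form a union $\Gamma$ of disjoint simple closed curves. Orient them so that they visit $W_1,W_2,W_3$ cyclically in this order. Each curve contains equally many points from these three classes.

Let $\omega$ be the winding number function of $\Gamma$. For $v\in\Gamma$, let $\overline\omega(v)$ be the average of the values of $\omega$ on the two sides of $\Gamma$ at $v$. These values are $\overline\omega(v)+1/2$ on the left and $\overline\omega(v)-1/2$ on the right. The function $\overline\omega$ is constant on each curve, so $\sum_{v\in W_r}\overline\omega(v)$ is the same for $r=1,2,3$.

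At $v\in W_r$, the outgoing stitch of $\Gamma$ has direction $r+2$ and the incoming stitch has direction $r+1$ (modulo $3$). The stitch of direction $r$ joins $v$ to some $v'\in W_0$ and meets $\Gamma$ only at $v$. It leaves $\Gamma$ on the left exactly when $r+2,r,r+1$ appear counterclockwise around $v$, that is, when $v$ is a tripod. Thus, $\omega(v')=\overline\omega(v)\pm1/2$, with the plus sign exactly for tripods. If $W_r$ contains $y_r$ tripods, then summing over $v\in W_r$ yields
\[\sum_{v'\in W_0}\omega(v')=\sum_{v\in W_r}\overline\omega(v)+y_r-\frac{|W_0|}2.\]
So $y_1=y_2=y_3$. Since $A$ was arbitrary, any three cosets contain equally many tripods.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangular}]
By Lemmas~\ref{lem:quarter} and~\ref{lem:cosets}, $|W|$ is $16$ times the number of tripods of $W$ in a single coset. For the example, take the $19$ lattice points at distance at most $2$ from the origin, and remove $-2u_1,-2u_2,-2u_3$. Every grid line that meets the remaining $16$ points does so in $2$ or $4$ consecutive points. We can therefore choose the stitches so that none of them leaves this set. It is then a union of components, and by the first statement it is a single component.
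\end{proof}

\section{Counting shells and regions}\label{sec:counting}

In this section, the labels of all grid hyperplanes are random, and we use the walks \eqref{eq:walks}. Let $\Shells(\Lambda)$ be the number of shells contained in $\Lambda$. By Corollary~\ref{cor:regions}, this is the number of regions of the infinite pattern that are contained in $\Lambda$. Every other piece of $\Lambda$ contains one of the at most $2\delta V$ cells along the boundary, so
\begin{equation}\label{eq:sandwich}
\Shells(\Lambda)\leq\Regions(\Lambda)\leq\Shells(\Lambda)+2\delta V.
\end{equation}

\begin{lemma}\label{lem:density}
As $\min_rn_r\to\infty$, we have $\E[\Shells(\Lambda)]/V\to\mathbf c_d(p)$.
\end{lemma}

\begin{proof}
Recall that $X_r(a)\equiv a\pmod2$. The walk steps up with probability $p$ from an even value and with probability $q$ from an odd value. The function $\phi$ on $\Z_{\geq0}$ with $\phi(0)=0$ and increments $1/p,1/q,1/p,\ldots$ is harmonic for this chain at every positive integer. So if $a$ is even, the probability that $X_r$ steps up from time $a$ and reaches $X_r(a)+k$ before returning to $X_r(a)$ is $p\phi(1)/\phi(k)=\rho_k(p)$. Hence, an up-excursion of height exactly $k$ starts at $a$ with probability $\alpha_k$. For odd $a$, the probability is $\beta_k$. For down-excursions, $\alpha_k$ and $\beta_k$ trade places.

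Now apply Proposition~\ref{prop:excursions}. Fix the step sequences of the $d$ excursions and the parities of $a_1,\ldots,a_d$. The number of placements inside $\Lambda$, divided by $V$, is at most $1$ and tends to $2^{-d}$. The walks are independent and $\sum_k(\alpha_k+\beta_k)=1$, so dominated convergence shows that $\E[\Shells(\Lambda)]/V$ tends to
\[2^{-d}\sum_{k\geq1}\Biggl(\ \sum_{i\equiv(d-1)k}\binom di\alpha_k^{d-i}\beta_k^i+\sum_{i\not\equiv(d-1)k}\binom di\beta_k^{d-i}\alpha_k^i\Biggr).\]
Here $i$ is the number of odd $a_r$, and congruences are modulo $2$. With $\theta=(-1)^{(d-1)k}$, the two inner sums are $\frac12\left((\alpha_k+\beta_k)^d+\theta(\alpha_k-\beta_k)^d\right)$ and $\frac12\left((\alpha_k+\beta_k)^d-\theta(\beta_k-\alpha_k)^d\right)$. The terms involving $\theta$ cancel if $d$ is even. If $d$ is odd, then they are equal and $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
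Suppose first that all $n_r$ are even. The law of the pattern is invariant under translation by $2\Z^d$, so the dilate $M\Lambda$ is tiled by $M^d$ boxes whose patterns have the same law as the pattern in $\Lambda$. Consequently,
\[M^d\,\E[\Shells(\Lambda)]\leq\E[\Shells(M\Lambda)]\leq\E[\Regions(M\Lambda)]\leq M^d\,\E[\Regions(\Lambda)].\]
Dividing by $M^d$ and using Lemma~\ref{lem:density} gives $\E[\Shells(\Lambda)]\leq\mathbf c_d(p)V\leq\E[\Regions(\Lambda)]$. By \eqref{eq:sandwich}, the error is at most $2\delta V$. In general, increase each odd $n_r$ by $1$. This adds $O_d(\delta V)$ cells, and adding a cell changes the number of pieces by at most $2d$. The estimate for the mean follows.

For the tail bound, we use McDiarmid's inequality \cite{McD}: if a function of independent variables changes by at most $b_i$ when the $i$-th variable changes, then it differs from its mean by at least $y>0$ with probability at most $2\exp(-2y^2/\sum_ib_i^2)$. Changing the label of one of the $n_r-1$ interior hyperplanes perpendicular to $e_r$ toggles $V/n_r$ facets of $\Lambda$, and each toggle changes $\Regions(\Lambda)$ by at most $1$. So $\sum_ib_i^2\leq\delta V^2$, as required.

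Finally, let $d=2$, and put $g_k=(\rho_k(p)+\rho_k(q))/2$. Then
\[g_{2j}=\frac{pq}j,\qquad g_{2j+1}=\frac{pq}2\left(\frac1{j+p}+\frac1{j+q}\right),\]
and in particular $g_1=1/2$. Thus,
\begin{equation}\label{eq:c2}
\mathbf c_2(p)=\sum_{k\geq1}(g_k-g_{k+1})^2=2\sum_{k\geq1}g_k^2-2\sum_{k\geq1}g_kg_{k+1}-\frac14.
\end{equation}
The partial fraction expansions of the cotangent and its derivative give
\begin{gather*}
\sum_{j\geq0}\left(\frac1{(j+p)^2}+\frac1{(j+q)^2}\right)=\frac{\pi^2}{\sin^2(\pi p)},\qquad \sum_{j\geq0}\frac1{(j+p)(j+q)}=\frac{\pi\cot(\pi p)}{q-p},\\
\sum_{j\geq1}\frac1{j^2-p^2}=\frac1{2p^2}-\frac{\pi\cot(\pi p)}{2p}.
\end{gather*}
Therefore,
\begin{align*}
2\sum_{k\geq1}g_k^2&=p^2q^2\left(\frac{\pi^2}3+\frac{\pi^2}{2\sin^2(\pi p)}+\frac{\pi\cot(\pi p)}{q-p}\right),\\
2\sum_{k\geq1}g_kg_{k+1}&=2\sum_{j\geq1}g_{2j}(g_{2j-1}+g_{2j+1})=2p^2q^2\sum_{j\geq1}\left(\frac1{j^2-p^2}+\frac1{j^2-q^2}\right)\\
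&=p^2+q^2-\pi pq(q-p)\cot(\pi p).
\end{align*}
Substituting into \eqref{eq:c2} and using $p^2+q^2=1-2pq$ and $(q-p)^2=1-4pq$ gives the stated formula.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Small shells}
For $d\geq3$, the words ``sufficiently large'' cannot be dropped from Theorem~\ref{thm:sharp}. For example, \eqref{eq:exact} shows that no shell in $\mathbb R^3$ with $\chi(\overline S)=1$ has volume $3$ or $5$. We have not determined the finitely many exceptions for given $d$ and $\chi$. More ambitiously, which vectors $(N_0,\ldots,N_d)$ occur? Theorem~\ref{thm:pairs} answers this question only for $d=2$.

\subsection{The topology of shells}
Shells in $\mathbb R^3$ can have any genus. Which manifolds arise as shells in higher dimensions? In particular, is $\overline S$ always homotopy equivalent to a wedge of spheres?

\subsection{Triangular components}
The modulus in Theorem~\ref{thm:triangular} is optimal, but we do not know which multiples of $16$ are sizes of components. An analogue of Pete's correspondence for the triangular grid would be a natural first step.

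\end{document}
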